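\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[left=3.2cm,right=3.2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\re}{Re}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[A short proof of non-uniqueness of Leray--Hopf solutions]{A short proof of non-uniqueness of Leray--Hopf solutions for stochastic forced Navier--Stokes equations}
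\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hofmanov\'a, Zhu and Zhu proved that the Navier--Stokes equations on $\R^3$, with a linear multiplicative noise and a suitable adapted force in $L^1(0,T;L^p)$, $p<3$, have two Leray--Hopf solutions starting from rest. We give a short and self-contained proof. It does not use the unstable vortex of Vishik and of Albritton, Bru\'e and Colombo. The instability comes instead from an explicit commutator of two swirling flows, and only a linear equation has to be solved. The two solutions are probabilistically strong and global in time, so non-uniqueness in law follows with no extension procedure. The same argument covers the deterministic forced equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the Navier--Stokes equations on $\R^3$ driven by a linear multiplicative noise and a body force,
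\begin{equation}\label{eq:sns}
\begin{aligned}
\dif u+\dv(u\otimes u)\,\dif t+\nabla\pi\,\dif t&=\Delta u\,\dif t+u\,\dif W+f\,\dif t,\\
\dv u&=0.
\end{aligned}
\end{equation}
Here $W$ is a one-dimensional Wiener process on a stochastic basis $(\Omega,\cF,(\cF_t)_{t\geq0},\bP)$. A Leray--Hopf solution is an analytically weak solution which obeys the energy inequality; see Section~\ref{s:prob}.

In the absence of noise, Albritton, Bru\'e and Colombo \cite{ABC22} found a force in $L^1(0,T;L^2)$ with two Leray--Hopf solutions starting from rest. Following the program of Jia and \v{S}ver\'ak \cite{JS15}, they construct a linearly unstable self-similar flow. This is the hard part of their proof: it starts from Vishik's unstable planar vortex \cite{Vis18}, turns it into a vortex ring, and then adds viscosity. Non-uniqueness has since been obtained without a force, for singular initial data, with computer assistance in \cite{HWY25,CIJP26} and analytically in \cite{HQSZ26,BCL26}.

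For \eqref{eq:sns}, non-uniqueness is due to Hofmanov\'a, Zhu and Zhu \cite{HZZ23}. Additive noise is treated in \cite{BJLZ23}, and fractional dissipation in \cite{LRS24,CDZ25}. The proof in \cite{HZZ23} takes the unstable flow and the semigroup bounds of \cite{ABC22} as its input. A random change of time and of filtration moves the noise into the viscosity. The resulting perturbation is controlled by paraproduct estimates, and a nonlinear fixed point gives a second solution up to a stopping time. We know of no earlier proof which avoids \cite{ABC22}.

Our aim is to prove the theorem of \cite{HZZ23} from scratch, without any of these steps. The statement below contains \cite[Theorems 1.1 and 3.6]{HZZ23}, and no stopping time is needed.

\begin{theorem}\label{th:main}
There is an $(\cF_t)$-adapted force $f$, with paths in $L^1(0,T;L^p)$ for all $T>0$ and $1\leq p<3$, such that \eqref{eq:sns} has two $(\cF_t)$-adapted Leray--Hopf solutions $u_+,u_-$ on $[0,\infty)\times\R^3$ with zero initial datum and $u_+(t)\neq u_-(t)$ for all $t>0$. The force is a non-anticipating functional $f=f(W)$, continuous from $C([0,T])$ to $L^1(0,T;L^p)$ for all such $T$ and $p$.
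\end{theorem}

In \cite[Theorem 1.2]{HZZ23}, joint non-uniqueness in law on $[0,\infty)$ is deduced by means of the extension technique of \cite{HZZ19}. Here it can be read off from the two solutions.

\begin{theorem}\label{th:law}
The laws of $u_+$ and $u_-$ are mutually singular. In particular, for the force $f(W)$, the joint law of $(u,W)$ is not unique among Leray--Hopf solutions on $[0,\infty)$.
\end{theorem}

We now describe the proof. Let $\rho(t)=e^{W(t)-t/2}$, let $\mP$ be the Leray projector, and look for solutions of the form $u_\pm=\rho\,(m\pm z)$, with $m$ and $z$ divergence-free and differentiable in time. Both fields solve \eqref{eq:sns} with the same force
\begin{equation}\label{eq:f}
f=\rho\,(\partial_tm-\Delta m)+\rho^2\,(m\cdot\nabla m+z\cdot\nabla z),
\end{equation}
provided $z$ solves the \emph{linear} equation
\begin{equation}\label{eq:lin}
\partial_tz+\rho\,\mP(m\cdot\nabla z+z\cdot\nabla m)=\Delta z.
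\end{equation}
This is Golovkin's trick \cite{Gol64}. It was used by Ladyzhenskaya \cite{Lad69} and revived by Dolce and Mescolini \cite{DM24}; see also \cite{MS26}. It leaves us free to choose $m$, and we must do so in such a way that \eqref{eq:lin} has a nonzero solution with $z(0)=0$.

We let $m$ consist of short pulses of pure swirl, separated by periods of rest, and we rely on two observations. First, the linearizations around two suitable swirls have a commutator which is \emph{self-adjoint and non-negative} on swirl-free fields. Growth then follows by testing a quadratic form on a single vector. Second, the effect of a short pulse depends, up to a small error, only on the integral of its amplitude against $\rho\,\dif t$. A pulse timed by this integral therefore acts in nearly the same way for every path of $W$. Repeating the pulse on scales which shrink geometrically as $t\to0$ produces $z$.

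Several of the underlying ideas are borrowed. The growth mechanism is a time-dependent form of Rayleigh's centrifugal instability \cite{Ray17}. Swirling flows appear in \cite{Lad69}, and centrifugally unstable swirls on a geometric sequence of scales drive the unforced construction in \cite{HQSZ26}. The construction in \cite{BCL26} uses an unstable Floquet mode of a discretely self-similar swirl-free flow. Alternating fast motion with pure diffusion goes back to the dynamo of Backus \cite{Bac58}, and producing new directions from brackets of fast controls is standard in control theory \cite{AS05}. The summation over scales is Levinson's argument \cite{Lev48} in discrete time. To our knowledge, the commutator argument of Section~\ref{s:inst} and the timing of the pulses in Lemma~\ref{lem:pulse} are new in this setting.

\begin{remark}
The solutions of \cite{ABC22,HZZ23} have some structure beyond the stated theorems which ours lack. Our background $m$ is not self-similar, and it exceeds the scale-invariant bounds by a factor $t^{-o(1)}$. Our force involves $z$, so it need not have compact support.
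\end{remark}

Finally, the choice $\rho\equiv1$ gives a short proof of the non-uniqueness theorem of \cite{ABC22} for
\begin{equation}\label{eq:det}
\partial_tu+\dv(u\otimes u)+\nabla\pi=\Delta u+f,\qquad\dv u=0.
\end{equation}
It also yields the deterministic results of \cite{HZZ23}.

\begin{theorem}\label{th:det}
Consider Leray--Hopf solutions to \eqref{eq:det} on $[0,1]\times\R^3$.
\begin{enumerate}
\item The forces which admit two solutions with zero initial datum are dense in $L^1(0,1;L^2)$.
\item Every divergence-free $u_0\in L^2$ is the initial datum of two solutions with a common force in $L^1(0,1;L^2)$.
\end{enumerate}
\end{theorem}

Section~\ref{s:prel} fixes the notation and establishes the instability. Theorems~\ref{th:main} and~\ref{th:law} are proved in Section~\ref{s:noise}, and Theorem~\ref{th:det} in Section~\ref{s:det}.

\section{Preliminaries}\label{s:prel}

We write $A\lesssim B$ if $A\leq CB$ with a constant $C$ which does not depend on $\rho$, nor on the parameters $h$ and $k$ used below.

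\subsection{Function spaces}
Let $L^2_\sigma$ be the space of divergence-free fields in $L^2(\R^3)$. Norms without a subscript are $L^2$ norms or the corresponding operator norms. We abbreviate $C_TE=C([0,T];E)$ and $L^q_TE=L^q(0,T;E)$. For $x\in\R^3$ put
\[
x'=(x_1,x_2,0),\qquad Jx=(-x_2,x_1,0),\qquad\text{so that}\quad J^2x=-x'.
\]
A vector field $z$ is \emph{axisymmetric} if $z(Rx)=Rz(x)$ for all rotations $R$ about the $x_3$-axis. Differentiating in the angle gives
\begin{equation}\label{eq:axi}
(Jx\cdot\nabla)z=Jz.
\end{equation}
An axisymmetric field is a \emph{pure swirl} if it is parallel to $Jx$; it is then divergence-free. It is \emph{swirl-free} if $z\cdot Jx=0$, or equivalently if it is also equivariant under reflections in the planes containing the axis. Since $\mP$ and $e^{t\Delta}$ commute with orthogonal transformations, they preserve axisymmetric fields and swirl-free fields. Set
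\[
\mH=\{z\in L^2_\sigma:\ z\text{ axisymmetric}\},\qquad \mH^2=\mH\cap H^2,\qquad \mH_0=\{z\in\mH:\ z\text{ swirl-free}\}.
\]
We complexify $\mH$ when discussing spectra. The spectral radius is given by Gelfand's formula $\spr(S)=\lim_{j\to\infty}\|S^j\|^{1/j}$. For $\ell\geq1$ the dilation
\[
(D_\ell z)(x)=\ell z(\ell x)
\]
has norm $\ell^{-1/2}\leq1$ on $\mH$, and $D_\ell\to I$ strongly as $\ell\to1$.

\subsection{Probabilistic elements}\label{s:prob}

\begin{definition}\label{def:LH}
A Leray--Hopf solution to \eqref{eq:sns} with zero initial datum is an $(\cF_t)$-adapted process $u$, with paths in $C_w([0,\infty);L^2_\sigma)\cap L^2_{\rm loc}([0,\infty);H^1)$, which has the following properties. For every divergence-free $\varphi\in C_c^\infty(\R^3)$, almost surely for all $t\geq0$,
\begin{equation}\label{eq:weak}
\langle u(t),\varphi\rangle=\int_0^t\big(\langle u,\Delta\varphi\rangle-\langle u\cdot\nabla u,\varphi\rangle+\langle f,\varphi\rangle\big)\dif r+\int_0^t\langle u,\varphi\rangle\,\dif W.
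\end{equation}
For all $T>0$ and $q\geq1$,
\begin{equation}\label{eq:mom}
\E\Big(\sup_{t\leq T}\|u(t)\|+\|\nabla u\|_{L^2_TL^2}+\|f\|_{L^1_TL^2}\Big)^q<\infty.
\end{equation}
For every bounded stopping time $\tau$,
\begin{equation}\label{eq:en}
\E\|u(\tau)\|^2+2\,\E\int_0^\tau\|\nabla u\|^2\dif r\leq2\,\E\int_0^\tau\langle f,u\rangle\,\dif r+\E\int_0^\tau\|u\|^2\dif r.
\end{equation}
\end{definition}

Restricted to $[0,T_0]$, for any bounded stopping time $T_0$, such a process is a solution in the sense of \cite[Theorem 3.6]{HZZ23}. If $f=f(W)$, then the law of $(u,W)$ is a probabilistically weak Leray--Hopf solution in the sense of \cite[Definition 3.8]{HZZ23}. Indeed, that definition asks for \eqref{eq:weak}, \eqref{eq:mom}, and \eqref{eq:en} at deterministic times, written for the canonical process.

\subsection{A linear instability}\label{s:inst}
Let $\mathscr A$ be the space of real functions in $C_c^\infty(\R^3)$ which are invariant under rotations about the axis. For $a\in\mathscr A$ consider the pure swirl $v=a\,Jx$. By \eqref{eq:axi}, for $z\in\mH^2$,
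\begin{equation}\label{eq:B}
-\mP(v\cdot\nabla z+z\cdot\nabla v)=B_az,\qquad\text{where}\quad B_az:=-\mP\big(2a\,Jz+(z\cdot\nabla a)\,Jx\big).
\end{equation}
No derivative of $z$ appears in $B_a$. Hence $B_a$ is bounded on $\mH$ and on $\mH^2$. Since $a$ has compact support, $B_ae^{\Delta}$ is compact on $\mH$ by Rellich's theorem. The whole construction rests on the following identity.

\begin{lemma}\label{lem:comm}
Let $b\in\mathscr A$, $c=|x'|^2b$ and $M=B_cB_b-B_bB_c$. Then
\begin{equation}\label{eq:M}
Mz=4\,\mP\big(b^2\,(x'\cdot z)\,x'\big)\qquad\text{for }z\in\mH_0.
\end{equation}
Moreover, $b$ can be chosen so that $\spr(e^Me^\Delta)>1$ on $\mH$.
\end{lemma}

\begin{proof}
If $z\in\mH_0$, then $Jz$ is parallel to $Jx$. So $y=2b\,Jz+(z\cdot\nabla b)Jx$ is a pure swirl, and therefore $B_bz=-y$ and $y\cdot\nabla c=0$. It follows that
\[
B_cB_bz=\mP(2c\,Jy)=-\mP\big(4bc\,z'+2c\,(z\cdot\nabla b)\,x'\big).
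\]
Exchange $b$ and $c$ and subtract. Since $b\nabla c-c\nabla b=2b^2x'$, this gives \eqref{eq:M}.

By \eqref{eq:M}, $M$ maps $\mH_0$ to itself and is self-adjoint there, with $\langle Mz,z\rangle=4\|b\,x'\cdot z\|^2\geq0$. Hence $A=e^{\Delta/2}e^Me^{\Delta/2}$ is self-adjoint on $\mH_0$. Fix a unit vector $z\in\mH_0$ and let $\zeta=e^{\Delta/2}z\neq0$. The function $x'\cdot\zeta$ does not vanish identically, for otherwise $\zeta=(0,0,\zeta_3)$ with $\partial_3\zeta_3=0$, which is impossible in $L^2$. So we may choose $b$ with $4\|b\,x'\cdot\zeta\|^2>1$. Then
\[
\langle Az,z\rangle=\langle e^M\zeta,\zeta\rangle\geq\langle M\zeta,\zeta\rangle>1,
\]
and thus $\spr(A|_{\mH_0})>1$. Since $A^{j+1}=e^{\Delta/2}(e^Me^\Delta)^je^Me^{\Delta/2}$, Gelfand's formula completes the proof.
\end{proof}

We shall replace $e^M$ by a product of operators $e^{B_a}$ and insert a small dilation. The next lemma, a standard perturbation argument, shows that the instability survives. It uses the analytic Fredholm theorem \cite[Theorem VI.14]{RS80}: if $F$ is a holomorphic family of compact operators on a connected open set and $I-F(\lambda)$ is invertible at one point, then it is invertible outside a discrete set, and it has a nontrivial kernel at each point of that set.

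\begin{lemma}\label{lem:spec}
For $n\in\mathbb N\cup\{\infty\}$ let $S_n=C_n+K_n$ be operators on $\mH$ with $\|C_n\|\leq1$ and $K_n$ compact. Suppose that $C_n\to C_\infty$ strongly, $K_n\to K_\infty$ in norm, and $\spr(S_\infty)>1$. Then for large $n$ the operator $S_n$ has an eigenvalue $\mu$ with $|\mu|=\spr(S_n)>1$.
\end{lemma}

\begin{proof}
For $|\lambda|>1$ write
\[
\lambda-S_n=(\lambda-C_n)(I-F_n(\lambda)),\qquad F_n(\lambda)=\sum_{j\geq0}\lambda^{-j-1}C_n^jK_n.
\]
By the analytic Fredholm theorem, the spectrum of $S_n$ in $\{|\lambda|>1\}$ consists of isolated eigenvalues. So it suffices to show that $\spr(S_n)>1$ for large $n$. Since $K_\infty$ is compact, $C_n^jK_n\to C_\infty^jK_\infty$ in norm for each $j$. Hence $F_n\to F_\infty$ in norm, locally uniformly in $\{|\lambda|>1\}$.

Take a closed disc $Q\subset\{|\lambda|>1\}$ which is centered at an eigenvalue $\lambda_0$ of $S_\infty$ and whose boundary misses the spectrum of $S_\infty$. Then $\|(I-F_n)^{-1}\|\leq C$ on $\partial Q$ for large $n$. If $S_n$ had no spectrum in $Q$ for infinitely many $n$, the maximum principle would give $\|z\|\leq C\|(I-F_n(\lambda_0))z\|$ for these $n$ and all $z$. In the limit, $I-F_\infty(\lambda_0)$ would be injective, a contradiction.
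\end{proof}

A \emph{profile} is a function $a\in C_c^\infty((0,1)\times\R^3)$, extended by zero to $\R\times\R^3$, with $a(\theta)\in\mathscr A$ for each $\theta$. To a profile we associate the solution $G$ of the linear ordinary differential equation
\begin{equation}\label{eq:G}
G'(\theta)=B_{a(\theta)}G(\theta),\qquad G(0)=I.
\end{equation}
The operators $G(\theta)$ and $G(\theta)^{-1}$ are uniformly bounded on $\mH$, and $G(\theta)=G(1)$ for $\theta\geq1$.

\begin{proposition}\label{p:inst}
There are a profile $a$ and a number $\ell>1$ such that $S=D_\ell\,G(1)\,e^\Delta$ has an eigenvalue $\mu$ with $|\mu|=\spr(S)>1$.
\end{proposition}

\begin{proof}
Take $b,c,M$ from Lemma~\ref{lem:comm} and set
\[
g_n=\big(e^{B_c/n}e^{B_b/n}e^{-B_c/n}e^{-B_b/n}\big)^{n^2}.
\]
The product in parentheses is $I+n^{-2}M+O(n^{-3})$, so $g_n\to e^M$ in norm. Expanding the exponentials, we find $g_n-I=X_nB_b+Y_nB_c$ with bounded $X_n,Y_n$. Hence $(g_n-I)e^\Delta$ is compact, and so is its limit $K_\infty=(e^M-I)e^\Delta$. Let $\ell_n=1+1/n$ and
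\[
C_n=D_{\ell_n}e^\Delta,\qquad K_n=D_{\ell_n}(g_n-I)e^\Delta,\qquad C_\infty=e^\Delta.
\]
Then $\|K_n-K_\infty\|\leq\|g_n-e^M\|+\|(D_{\ell_n}-I)K_\infty\|\to0$ and $S_\infty=e^Me^\Delta$. By Lemma~\ref{lem:spec}, $D_{\ell_n}g_ne^\Delta$ has the required eigenvalue for some $n$.

Finally, $g_n$ has the form $e^{B_{a_N}}\cdots e^{B_{a_1}}$ with $a_i\in\mathscr A$. It equals $G(1)$ for the profile $a(\theta,x)=\sum_i\phi_i(\theta)a_i(x)$, where $\phi_i\in C_c^\infty((\frac{i-1}N,\frac iN))$ has integral one.
\end{proof}

From now on $a,G,\ell,S,\mu$ are fixed, and $D=D_\ell$. We also fix $\eta$ with $S\eta=\mu\eta$ and $\|\eta\|=1$. Replacing $\eta$ by $i\eta$ if necessary, we may assume that $\|\re\eta\|\geq1/\sqrt2$.

\section{Linear multiplicative noise}\label{s:noise}

\subsection{Construction of non-unique solutions}
The construction is pathwise. Up to the end of Proposition~\ref{p:path}, $\rho$ denotes an arbitrary positive continuous function.

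We first realize $G(1)e^\Delta$, up to a small error, as the solution operator of \eqref{eq:lin} over the time interval $[0,1]$. Given $h\in(0,1/2]$ and $\rho\in C([0,1];(0,\infty))$, define for $s\in[0,1)$
\begin{equation}\label{eq:pulse}
\kappa(s)=\frac{h}{(1-s)^2}\,\mathbf 1_{[1-h,1)}(s),\qquad\theta(s)=\int_0^s\kappa\rho\,\dif r,\qquad m(s,x)=\kappa(s)\,a(\theta(s),x)\,Jx,
\end{equation}
and $m(1)=0$. The blow-up of $\kappa$ forces the clock $\theta$ to pass the value $1$ before $s=1$, however small $\rho$ may be.

\begin{lemma}\label{lem:pulse}
Let $\Lambda=\max(\rho\vee\rho^{-1})$. The field $m$ vanishes near $s=0$ and $s=1$, is supported in a fixed ball, and satisfies
\begin{equation}\label{eq:mb}
\|m\|_{C^1([0,1];C^2_b)}\lesssim\Lambda^5h^{-2}.
\end{equation}
The solution operator $U(s):z(0)\mapsto z(s)$ of \eqref{eq:lin} on $\mH$ satisfies
\begin{equation}\label{eq:Ub}
\sup_{s\in[0,1]}\|U(s)\|_{\mH^2\to\mH^2}+\|U(1)\|_{\mH\to\mH^2}\leq C_0,\qquad\|U(1)-G(1)e^\Delta\|\leq C_0h,
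\end{equation}
with $C_0$ independent of $\rho$ and $h$. For fixed $h$, both $m$ and $U$ depend continuously on $\rho$ in the norms above, and $m(s)$, $\partial_sm(s)$, $U(s)$ depend only on $\rho|_{[0,s]}$.
\end{lemma}

\begin{proof}
For $s\geq1-h$ we have $\theta(s)\geq\Lambda^{-1}\big(\frac h{1-s}-1\big)$. So $\theta(s)\geq1$, and hence $m(s)=0$, as soon as $1-s\leq h/(2\Lambda)$. Also $m=0$ on $[0,1-h]$ and slightly beyond, because $a(\theta)=0$ for $\theta$ near $0$. On the remaining interval $[1-h,1-h/(2\Lambda)]$,
\[
\kappa\leq4\Lambda^2h^{-1},\qquad\kappa'\leq16\Lambda^3h^{-2},\qquad\theta'=\kappa\rho\leq4\Lambda^3h^{-1},
\]
and $\theta$ depends continuously on $\rho$ in $C^1$. This proves all the claims about $m$.

By \eqref{eq:B}, equation \eqref{eq:lin} reads
\[
\partial_sz=\Delta z+\theta'(s)B_{a(\theta(s))}z.
\]
This is the heat equation with a perturbation which is bounded on $\mH$ and $\mH^2$ and norm-continuous in $s$. Duhamel's formula and Picard iteration give a unique mild solution, which lies in $C([0,1];\mH^2)\cap C^1([0,1];\mH)$ if $z(0)\in\mH^2$. By a change of variables,
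\[
\int_0^1\theta'(s)\|B_{a(\theta(s))}\|_{\mH^2\to\mH^2}\,\dif s=\int_0^1\|B_{a(\theta)}\|_{\mH^2\to\mH^2}\,\dif\theta,
\]
and the right-hand side depends on neither $\rho$ nor $h$. Gronwall's lemma therefore gives $\|z(s)\|_{H^2}\lesssim\|z(r)\|_{H^2}$ for $r\leq s$. As $z(s)=e^{s\Delta}z(0)$ for $s\leq1-h$, and $1-h\geq1/2$, we also get $\|z(s)\|_{H^2}\lesssim\|z(0)\|$ for $s\geq1/2$. This proves the first bound in \eqref{eq:Ub}. The same argument, applied to the difference of two solutions, gives the continuity in $\rho$. Uniqueness shows that $U(s)$ depends only on $\rho|_{[0,s]}$.

Finally, \eqref{eq:G} gives
\[
\partial_s\big(G(\theta(s))^{-1}z(s)\big)=G(\theta(s))^{-1}\Delta z(s)\qquad\text{on }(1-h,1).
\]
Integrating over this interval, we obtain $\|G(1)^{-1}z(1)-e^{(1-h)\Delta}z(0)\|\lesssim h\|z(0)\|$. Since $\|e^{(1-h)\Delta}-e^\Delta\|\lesssim h$, the second bound in \eqref{eq:Ub} follows.
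\end{proof}

Next, we place a rescaled pulse on each of a sequence of intervals accumulating at $t=0$.

\begin{proposition}\label{p:path}
There are $t_0>0$ and $\psi\in C_c^\infty(\R^3;\R^3)$ with the following property. To every continuous $\rho:[0,\infty)\to(0,\infty)$ one can assign fields
\[
m,z\in C([0,\infty);L^2_\sigma)\cap C((0,\infty);H^2)\cap C^1((0,\infty);L^2),\qquad m(0)=z(0)=0,
\]
which satisfy \eqref{eq:lin} for $t>0$. If $f$ is given by \eqref{eq:f}, $f(0)=0$ and $1\leq p<3$, then:
\begin{enumerate}
\item $m(t_0)=0$, $\langle z(t_0),\psi\rangle>0$, and $z(t)\neq0$ for all $t>0$.
\item We have $f\in C((0,\infty);L^p)$. For $T\geq t_0$ and $\Lambda=\max_{[0,T]}(\rho\vee\rho^{-1})$,
\[
\|m\pm z\|_{C_TL^2}+\|\nabla(m\pm z)\|_{L^2_TL^2}+\|f\|_{L^1_TL^p}\leq C_{T,p}\,\Lambda^{12}.
\]
\item For each $t>0$, the elements $m(t),z(t)\in L^2$, $f(t)\in L^p$ and $f|_{[0,t]}\in L^1_tL^p$ are continuous functions of $\rho|_{[0,t]}\in C([0,t];(0,\infty))$.
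\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the pulses.} For $k\geq1$ set
\[
c_k=\max_{0\leq j\leq k}\|(S/\mu)^j\|\geq1,\qquad h_k=\frac{\delta}{k^2c_k},
\]
where $\delta\in(0,1/2]$ is so small that $C_0\sum_kc_kh_k\leq1/3$. Since $|\mu|=\spr(S)$, Gelfand's formula shows that $c_k$ grows slower than any exponential. Hence
\begin{equation}\label{eq:sub}
\sum_{k\geq1}\ell^{-\gamma k}h_k^{-4}<\infty\qquad\text{for every }\gamma>0.
\end{equation}
Let $t_k=\ell^{-2k}/(\ell^2-1)$ for $k\geq0$, so that $I_k=[t_k,t_{k-1}]$ has length $\ell^{-2k}$ for $k\geq1$. Let $m_k$ and $U_k$ be given by Lemma~\ref{lem:pulse} for $h=h_k$ and the function $\rho_k(s)=\rho(t_k+\ell^{-2k}s)$. By \eqref{eq:Ub},
\[
E_k:=\mu^{-1}\big(DU_k(1)-S\big)\qquad\text{satisfies}\quad\|E_k\|\leq C_0h_k.
\]

\emph{Step 2: a backward orbit.} Consider the linear system
\begin{equation}\label{eq:lev}
\xi_k=\eta+\sum_{j>k}(S/\mu)^{j-k-1}E_j\xi_j,\qquad k\geq0.
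\end{equation}
The sum defines an operator of norm at most $C_0\sum_jc_jh_j\leq1/3$ on bounded sequences in $\mH$. The Neumann series therefore gives a solution with $\|\xi_k-\eta\|\leq1/2$ for all $k$. The sum in \eqref{eq:lev} and the Neumann series both converge uniformly in $\rho$, so $\xi_k$ depends continuously on $\rho$. It involves only the $E_j$ with $j>k$, and hence only $\rho|_{[0,t_k]}$.

From \eqref{eq:lev} and $S\eta=\mu\eta$ we get
\[
\xi_{k-1}=\eta+E_k\xi_k+(S/\mu)(\xi_k-\eta)=\mu^{-1}DU_k(1)\xi_k.
\]
The operators $D$ and $U_k(1)$ are real. So the fields $y_k=\re(\mu^{-k}\xi_k)$ satisfy
\begin{equation}\label{eq:orbit}
y_{k-1}=DU_k(1)y_k,\qquad\|y_k\|\leq3/2.
\end{equation}
By \eqref{eq:orbit} and Lemma~\ref{lem:pulse}, $y_k$ is a continuous function of $\rho$ with values in $\mH^2$, and $\|y_k\|_{H^2}\lesssim1$. Hence $z_k(s)=U_k(s)y_k$ satisfies $\|z_k(s)\|_{H^2}\lesssim1$ on $[0,1]$.

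\emph{Step 3: gluing.} For $t=t_k+\ell^{-2k}s\in I_k$ define
\[
m(t)=D^km_k(s),\qquad z(t)=D^kz_k(s).
\]
For $t\geq t_0$ let $m(t)=0$ and $z(t)=e^{(t-t_0)\Delta}y_0$, and put $m(0)=z(0)=0$. The field $m$ vanishes near each $t_k$, and the pieces of $z$ match by \eqref{eq:orbit}. Equation \eqref{eq:lin} is invariant under this parabolic rescaling. So it holds on $(0,\infty)$, and $m,z$ have the stated regularity there.

We have $z(t_0)=y_0=\re\xi_0$, and
\[
\langle y_0,\re\eta\rangle\geq\|\re\eta\|\big(\|\re\eta\|-\tfrac12\big)>\tfrac18.
\]
Thus $\langle z(t_0),\psi\rangle>0$ for any fixed test field $\psi$ with $\|\psi-\re\eta\|\leq1/12$. Forward uniqueness for \eqref{eq:lin} now shows that $z(t)\neq0$ for $0<t\leq t_0$. For $t>t_0$ this follows from the injectivity of the heat semigroup. This proves (1).

\emph{Step 4: estimates.} On $I_k$ we have $f(t,x)=\ell^{3k}f_k(s,\ell^kx)$, where
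\[
f_k=\rho_k(\partial_sm_k-\Delta m_k)+\rho_k^2(m_k\cdot\nabla m_k+z_k\cdot\nabla z_k).
\]
Since $2\leq2p\leq6$, Sobolev embedding gives $\|v\cdot\nabla w\|_{L^p}\lesssim\|v\|_{H^2}\|w\|_{H^2}$. Together with \eqref{eq:mb}, this shows that $f_k\in C([0,1];L^p)$ depends continuously on $\rho$ and that
\[
\|m_k(s)\pm z_k(s)\|_{H^2}\lesssim\Lambda^5h_k^{-2},\qquad\|f_k(s)\|_{L^p}\lesssim\Lambda^{12}h_k^{-4}.
\]
Undoing the scaling, we obtain
\begin{gather*}
\sup_{I_k}\|m\pm z\|^2+\int_{I_k}\|\nabla(m\pm z)\|^2\dif t\lesssim\Lambda^{10}\,\ell^{-k}h_k^{-4},\\
\int_{I_k}\|f\|_{L^p}\,\dif t\lesssim\Lambda^{12}\,\ell^{-(3/p-1)k}h_k^{-4}.
\end{gather*}
Both bounds are summable by \eqref{eq:sub}, because $p<3$. For $t\geq t_0$ we have $\|z(t)\|_{H^2}\lesssim1$ and $f=\rho^2z\cdot\nabla z$. This proves (2) and the continuity of $m$ and $z$ in $L^2$ at $t=0$.

By Lemma~\ref{lem:pulse} and Step 2, the values $m(t),z(t),f(t)$ depend only on $\rho|_{[0,t]}$, and they do so continuously. The same holds for the restriction of $f$ to each interval $[t_k,t]$, as an element of $L^1(t_k,t;L^p)$. The contribution of $[0,t_k]$ tends to zero as $k\to\infty$, locally uniformly in $\rho$, by the last bound. This proves (3).
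\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Proposition~\ref{p:path} with $\rho(t)=e^{W(t)-t/2}$, and set $w_\pm=m\pm z$ and $u_\pm=\rho w_\pm$. By (3), the processes $u_\pm$ and $f$ are adapted, and $f=f(W)$ has the asserted continuity. They are continuous in $t>0$, hence progressively measurable. By (1), $u_+(t)-u_-(t)=2\rho(t)z(t)\neq0$ for $t>0$. The random variable $\Lambda=\exp\max_{t\leq T}|W(t)-t/2|$ has moments of all orders, so (2) gives \eqref{eq:mom}.

By \eqref{eq:f} and \eqref{eq:lin}, both fields $w=w_\pm$ satisfy, for $t>0$,
\[
\partial_tw+\rho\,\mP(w\cdot\nabla w)=\Delta w+\rho^{-1}\mP f.
\]
Since $w\in C((0,\infty);H^2)\cap C^1((0,\infty);L^2)$ and $\langle w\cdot\nabla w,w\rangle=0$, it follows that
\[
\frac{\dif}{\dif t}\|w\|^2+2\|\nabla w\|^2=2\rho^{-1}\langle f,w\rangle.
\]
We have $\dif\rho=\rho\,\dif W$ and $\dif\rho^2=\rho^2\dif t+2\rho^2\dif W$. Apply It\^o's product rule on $[\eps,t]$ to $\langle u,\varphi\rangle=\rho\langle w,\varphi\rangle$ and to $\|u\|^2=\rho^2\|w\|^2$, where $u=u_\pm$. Then let $\eps\to0$, which is justified by (2) and by $\|u(\eps)\|\to0$. We obtain \eqref{eq:weak} and the energy equality
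\[
\|u(t)\|^2+2\int_0^t\|\nabla u\|^2\dif r=2\int_0^t\langle f,u\rangle\,\dif r+\int_0^t\|u\|^2\dif r+2\int_0^t\|u\|^2\dif W.
\]
By \eqref{eq:mom}, the stochastic integral is a martingale and all the terms are integrable. Optional stopping gives \eqref{eq:en}, with equality.
\end{proof}

\subsection{Non-uniqueness in law}

\begin{proof}[Proof of Theorem~\ref{th:law}]
Recall that $t_0$ and $\psi$ are deterministic. By Proposition~\ref{p:path}(1), $u_\pm(t_0)=\pm\rho(t_0)z(t_0)$, and so for every path of $W$
\[
\langle u_-(t_0),\psi\rangle<0<\langle u_+(t_0),\psi\rangle.
\]
The set of trajectories $\{u:\langle u(t_0),\psi\rangle>0\}$ thus has probability one under the law of $u_+$ and probability zero under the law of $u_-$. In particular, the laws of $(u_+,W)$ and $(u_-,W)$ differ. By Theorem~\ref{th:main}, both are Leray--Hopf solutions on $[0,\infty)$ with zero initial datum and force $f(W)$.
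\end{proof}

\section{The deterministic setting}\label{s:det}

Take $\rho\equiv1$ in Proposition~\ref{p:path}, and denote the force by $f_0$. As in the proof of Theorem~\ref{th:main}, the fields $u_\pm=m\pm z$ solve \eqref{eq:det} with force $f_0\in L^1(0,1;L^2)$. They start from rest, satisfy the energy equality, and differ at every positive time. This is the non-uniqueness theorem of \cite{ABC22}.

To deduce Theorem~\ref{th:det} we use two classical facts. For every datum in $L^2_\sigma$ and every force in $L^1(0,1;L^2)$ there is a Leray--Hopf solution \cite[Chapter V]{Soh01}. If the force vanishes, there is one which belongs to $H^2$ at almost every time \cite{Ler34}.

\begin{proof}[Proof of Theorem~\ref{th:det}]
(1) Given $g\in L^1(0,1;L^2)$ and $\eps\in(0,1)$, let $f=f_0$ on $[0,\eps]$ and $f=g$ on $(\eps,1]$. Then $f\to g$ in $L^1(0,1;L^2)$ as $\eps\to0$. Continue $u_\pm|_{[0,\eps]}$ from time $\eps$ by Leray--Hopf solutions with force $g$. The energy inequalities on the two intervals add up, and we obtain two solutions with force $f$.

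(2) We repeat the argument of \cite[Section 5]{HZZ23}. Follow an unforced solution $u$ from $u_0$ up to a time $t_*\in(0,1/2)$ with $u(t_*)\in H^2$. On $[t_*,2t_*]$ set $u(t)=(2-t/t_*)u(t_*)$. This field solves \eqref{eq:det} with the force $\partial_tu-\Delta u+u\cdot\nabla u\in C([t_*,2t_*];L^2)$ and satisfies the energy equality. Since $u(2t_*)=0$, we may continue with either of the fields $u_\pm(t-2t_*)$ and the force $f_0(t-2t_*)$.
\end{proof}

\end{document}
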